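\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmL}{Theorem \ref{th:lor}}
\newtheorem*{thmR}{Theorem \ref{th:riem}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\sn}{\mathfrak s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\met}{\mathsf d}
\newcommand{\e}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\Geo}{\mathrm{Geo}}
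\newcommand{\TGeo}{\mathrm{TGeo}}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\mI}{{}^-\!I}
\newcommand{\pI}{{}^+\!I}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of the measure contraction property\\ for generalized cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calisti, Ketterer and S\"amann proved that a Lorentzian generalized cone over an essentially nonbranching $\CD$-space has the timelike measure contraction property, provided the warping function satisfies two natural differential inequalities. We give a short proof that uses neither a needle decomposition nor the theory of Lorentzian optimal transport. Sturm comparison gives a contraction estimate on one explicit surface, and an averaging argument lifts this estimate to the cone. The fiber is allowed to branch and needs only the measure contraction property, which answers a question of the same authors. The argument also applies in Riemannian signature.
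\end{abstract}

\tableofcontents

\section{Introduction}

Many model spaces of geometry and cosmology are warped products over an interval. Euclidean cones, spherical suspensions and Robertson--Walker spacetimes all carry a metric of the form
\[
\pm\mathrm dt^2+f(t)^2g_X\qquad\text{on } I\times X,
\]
see \cite{ONe83}. The length of a curve in such a space involves the fiber $X$ only through the speed of the second component. Hence $X$ may be replaced by a metric space, and the result is called a \emph{generalized cone}. Sectional curvature bounds for these spaces are due to Alexander--Bishop \cite{AB04} in the metric case. In the Lorentzian case they are due to Alexander--Graf--Kunzinger--S\"amann \cite{AGKS23}, in the framework of \cite{KS18}.
\smallskip

Lower Ricci bounds are expressed by the curvature-dimension condition $\CD$ \cite{LV09,Stu06}, by the weaker measure contraction property $\MCP$ \cite{Oht07a,Stu06}, and by their timelike versions $\TCD$ and $\TMCP$ \cite{CM24,Bra23}. Ohta \cite{Oht07b} showed that $\MCP$ passes from a space to its Euclidean cone. Ketterer treated warped products with Finsler fibers \cite{Ket13} and with $\RCD$ fibers \cite{Ket25}. Calisti, Ketterer and S\"amann \cite[Thms.~5.2 and 5.6]{CKS25} obtained $\TMCP$ and $\MCP$ for generalized cones over essentially nonbranching $\CD$-spaces. They asked whether $\MCP$ is a sufficient assumption on the fiber \cite[Question~5.8]{CKS25}. Ketterer \cite{Ket26} has since used a convergence theory for cones to reach nonsmooth warping functions, still with nonbranching $\CD$ fibers, and has proved the entropic $\TCD$ condition for cones over Ricci limit spaces.
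\smallskip

The proof in \cite{CKS25} decomposes $X$ into needles by the localization theorem \cite{CM20}, so that the cone splits into two-dimensional sheets. Each sheet carries a nonsmooth weight. It is shown to satisfy $\TCD$ by mollifying the weight and invoking the optimal transport characterization of timelike Ricci bounds \cite{McC20,Bra23}. The sheets are then reassembled using almost everywhere uniqueness of geodesics \cite{CM17}. The purpose of this article is to reach the same conclusion without any of these tools.

\subsection*{Main results and structure of the article}

Sections \ref{sec:prel} and \ref{sec:cones} contain the definitions and conventions. In particular, ${}^\pm I\times_f^NX$ denotes the cone with the measure $f^N\mathrm dt\otimes\m$. The main theorem is the following.

\begin{thmL}[From $X$ to $\mI\times_f^NX$]
Let $N>1$ and let $X$ satisfy $\MCP(\eta(N-1),N)$. If $f''-\kappa f\le0$ and $-(f')^2+\kappa f^2\le\eta$, then $\mI\times_f^NX$ satisfies $\TMCP(-\kappa N,N+1)$. In particular, this holds for every $\CD(\eta(N-1),N)$-space $X$.
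\end{thmL}

The proof has two parts. In Section \ref{sec:model} we take the fiber to be an interval with the model weight $\sn_\eta^{N-1}$. In polar coordinates the reference measure then has density $u^{N-1}j$, where $u$ and $j$ satisfy the same linear differential inequality along each ray. The contraction estimate follows at once.

In Section \ref{sec:lift} we pass from this surface to the cone. The obstacle is that a contraction of the cone shortens the geodesics of $X$ by a ratio that varies from point to point, whereas $\MCP$ concerns a constant ratio. We overcome it by integrating the $\MCP$ inequality over all ratios (Proposition \ref{pr:lift}). Adding a discussion of tips and cut points gives the Riemannian statement.

\begin{thmR}[From $X$ to $\pI\times_f^NX$]
Let $N>1$ and let $X$ satisfy $\MCP(\eta(N-1),N)$. Let $I$ be closed and $f^{-1}(\{0\})=\partial I$. If $f''+\kappa f\le0$ and $(f')^2+\kappa f^2\le\eta$, then $\pI\times_f^NX$ satisfies $\MCP(\kappa N,N+1)$.
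\end{thmR}

Section \ref{sec:app} lists some examples. The converse implication, from a $\TCD$ cone to its fiber \cite[Thm.~6.1]{CKS25}, is a separate result and is not treated here.

\begin{rem}[Origin of the ingredients]
That geodesics of a cone can be computed on a surface is the fiber independence of \cite{AB98,AGKS23}, and its use for general warping functions in the present problem comes from \cite{CKS25}. Our inequality for $u$ is a special case of \cite[Cor.~3.5]{CKS25}; we verify it directly. The rest of Section \ref{sec:model} is the classical argument behind Bishop's volume comparison. The closest predecessor of a direct passage from $\MCP$ to $\MCP$ is Ohta's computation for Euclidean cones \cite[Thm.~4.2]{Oht07b}, whose extension to Minkowski cones is noted in \cite[Rem.~5.7]{CKS25}. To our knowledge, Proposition \ref{pr:lift} is new.
\end{rem}

\section{Preliminaries}\label{sec:prel}

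\subsection{Distortion coefficients}

For $k\in\R$ let $\sn_k$ solve $\sn_k''+k\sn_k=0$ with $\sn_k(0)=0$ and $\sn_k'(0)=1$. Put $\pi_k=\pi/\sqrt k$ if $k>0$ and $\pi_k=\infty$ otherwise. For $s\in[0,1]$ and $N>1$ set
\[
\sigma_k^{(s)}(\ell)=\frac{\sn_k(s\ell)}{\sn_k(\ell)}\quad(0<\ell<\pi_k),\qquad \sigma_k^{(s)}(0)=s,\qquad
\tau_{K,N}^{(s)}(\ell)^N=s\,\sigma_{K/(N-1)}^{(s)}(\ell)^{N-1}.
\]

\begin{lem}[Sturm comparison]\label{le:sturm}
Let $v\in C^2((0,L])$ be positive with $v''+kv\le0$. Then $L<\pi_k$, and $v(sL)\ge\sigma_k^{(s)}(L)\,v(L)$ for all $s\in(0,1]$.
\end{lem}

\begin{proof}
On $(0,\min\{L,\pi_k\}]$ the function $W=v'\sn_k-v\sn_k'$ is nonincreasing. If it were positive somewhere, then $(v/\sn_k)'=W/\sn_k^2$ would have integral $+\infty$ near $0$, contradicting $v/\sn_k>0$. So $W\le0$. This excludes $\pi_k\le L$, since then $W(\pi_k)=v(\pi_k)>0$. It also shows that $v/\sn_k$ is nonincreasing.
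\end{proof}

For $N'\ge N+1$ and $\zeta=N/(N'-1)\in(0,1]$, the function $v=\sn_k^\zeta$ satisfies $v''+\zeta kv\le0$ on $(0,\pi_k)$. The lemma gives $(\sigma_k^{(s)})^\zeta\ge\sigma^{(s)}_{\zeta k}$, which is the familiar monotonicity
\begin{equation}\label{eq:mono}
\tau_{kN,N+1}^{(s)}(\ell)^{N+1}\ge\tau_{kN,N'}^{(s)}(\ell)^{N'}\qquad(\ell<\pi_k).
\end{equation}

\subsection{The measure contraction property for metric measure spaces}

Throughout, $(X,\met,\m)$ is a proper geodesic metric space with a Radon measure of full support. We write $\Geo(X)$ for the space of constant speed minimizing curves $\gamma\colon[0,1]\to X$, and $\e_\theta(\gamma)=\gamma_\theta$.

\begin{defi}[$\MCP(K,N)$, \cite{Oht07a}]
The space $X$ satisfies $\MCP(K,N)$ if, for each $\bar x\in X$ and each Borel set $A\subseteq B_{\pi_{K/(N-1)}}(\bar x)$ with $0<\m(A)<\infty$, some measure $\Pi_A$ on $\{\gamma\in\Geo(X):\gamma_0=\bar x\}$ satisfies
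\[
(\e_1)_\sharp\Pi_A=\m|_A,\qquad
(\e_\theta)_\sharp\big(\tau_{K,N}^{(\theta)}(\met(\bar x,\gamma_1))^N\,\Pi_A\big)\le\m\quad\text{for all }\theta\in[0,1].
\]
\end{defi}

We quote two facts. Both concern $X$ alone.
\begin{enumerate}
\item $\CD(K,N)$ implies $\MCP(K,N)$ \cite[Thm.~1.4]{Raj12}. This serves only to show that our hypothesis is weaker than that of \cite{CKS25}.
\item If $X$ satisfies $\MCP(K,N)$ with $K>0$, then at most one point has distance $\ge\pi_{K/(N-1)}$ from a given point. This is the Bonnet--Myers theorem of \cite[Sec.~4]{Oht07a}, and serves only to discard a null set.
\end{enumerate}

Given $N>1$, $\eta\in\R$ and $\bar x\in X$, we abbreviate
\[
|x|=\met(\bar x,x),\qquad D=\pi_\eta,\qquad h=\sn_\eta^{N-1}.
\]
For a geodesic $\gamma$ starting at $\bar x$, the letter $r$ stands for its length $|\gamma_1|$. It is convenient to have one measure that serves all sets $A$, cf.\ \cite[Lem.~2.3]{Oht07a}.

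\begin{lem}\label{le:plan}
Suppose that $X$ satisfies $\MCP(\eta(N-1),N)$ and is not a point. Then there is a $\sigma$-finite measure $\Pi$ on $\{\gamma\in\Geo(X):\gamma_0=\bar x,\ 0<r<D\}$ with
\begin{equation}\label{eq:mcp}
(\e_1)_\sharp\Pi=\m,\qquad(\e_\theta)_\sharp\Big(\frac{\theta\,h(\theta r)}{h(r)}\,\Pi\Big)\le\m\quad\text{for all }\theta\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
The measure $\m$ has no atoms, since contracting an atom towards a nearby point would give positive mass to uncountably many spheres around that point. By (ii), $\m$ is therefore concentrated on $\{0<|x|<D\}$. If $D<\infty$, take $\Pi=\Pi_{B_D(\bar x)}$.

Let $D=\infty$. The geodesics from $\bar x$ with $r\le R$ form a compact set, on which the measures $\Pi_{B_i(\bar x)}$, $i\in\mathbb N$, have mass at most $\m(\{|x|\le R\})$. Let $\Pi$ be a vague subsequential limit. The maps $\e_\theta$, $\theta>0$, are proper on the geodesics from $\bar x$ and the weights are continuous. So \eqref{eq:mcp} follows by testing against $C_c(X)$.
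\end{proof}

\section{Generalized cones}\label{sec:cones}

We use the setting of \cite{AGKS23,CKS25}. Let $I\subseteq\R$ be an interval with interior $J\ne\emptyset$, and let $f\colon I\to[0,\infty)$ be smooth and positive on $J$. The set $Y$ is obtained from $I\times X$ by collapsing each slice $\{t\}\times X$ with $f(t)=0$ to a point, called a \emph{tip}. It carries the measure
\[
\n=\lambda\otimes\m,\qquad\lambda=f^N\mathrm dt.
\]
For an absolutely continuous curve $(\alpha,\beta)$ in $I\times X$, let $v_\beta$ be the metric speed of $\beta$.

The metric cone $\pI\times_f^NX$ is $Y$ with the distance induced by the length $\int(\dot\alpha^2+f(\alpha)^2v_\beta^2)^{1/2}$.

In the Lorentzian cone $\mI\times_f^NX$, a curve is future directed \emph{causal} if $\dot\alpha>0$ and $f(\alpha)v_\beta\le\dot\alpha$ almost everywhere, and \emph{timelike} if the last inequality is strict. Its length is $\int(\dot\alpha^2-f(\alpha)^2v_\beta^2)^{1/2}$. The time separation $\uptau(y,y')$ is the supremum of the lengths of such causal curves from $y$ to $y'$, with $\sup\emptyset=0$. The set $I^+(y)$ consists of the endpoints of future directed timelike curves from $y$. Finally, $\TGeo(Y)$ is the set of continuous curves $\Gamma\colon[0,1]\to Y$ with $\uptau(\Gamma_s,\Gamma_{s'})=(s'-s)\,\uptau(\Gamma_0,\Gamma_1)>0$ for $s<s'$. By the reverse triangle inequality, it contains every timelike curve of constant speed whose length is the time separation of its endpoints.

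\begin{defi}[$\TMCP(K,N)$, \cite{Bra23,CKS25}]
We say that $Y$ satisfies $\TMCP(K,N)$ if the following holds for both time orientations. Let $\bar y\in Y$, and let $\mu_1=\rho_1\n$ be a compactly supported probability measure with $\mu_1(I^+(\bar y))=1$. Then there is a probability measure $\bpi$ on $\TGeo(Y)$ with $(\e_0)_\sharp\bpi=\delta_{\bar y}$ and $(\e_1)_\sharp\bpi=\mu_1$ such that
\begin{equation}\label{eq:tmcp}
\int\rho_s^{1-1/N'}\dd\n\ge\int\tau_{K,N'}^{(s)}(\uptau(\bar y,\cdot))\,\rho_1^{-1/N'}\dd\mu_1\qquad\text{for all }s\in[0,1],\ N'\ge N.
\end{equation}
Here $\rho_s$ is the density of the absolutely continuous part of $(\e_s)_\sharp\bpi$.
\end{defi}

There is only one coupling of $\delta_{\bar y}$ and $\mu_1$. So $\bpi$ is automatically optimal for every transport exponent $p$, as the definitions in \cite{Bra23,CKS25} require.

To treat both signatures together, let $\eps=-1$ in the Lorentzian case and $\eps=+1$ in the Riemannian case. From now on we assume
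\begin{equation}\label{eq:f}
f''+kf\le0,\qquad\eps(f')^2+\kappa f^2\le\eta,\qquad\text{where }k=\eps\kappa.
\end{equation}
The contraction factor we aim for is
\[
w_s(\ell)=s\,\sigma_k^{(s)}(\ell)^N=\tau_{kN,N+1}^{(s)}(\ell)^{N+1}.
\]

\section{The two-dimensional model space}\label{sec:model}

Fix $\bar t\in I$ with $f(\bar t)>0$. We consider the metric $\eps\,\mathrm dt^2+f^2\mathrm dr^2$, the point $o=(\bar t,0)$, and the weighted strip
\[
\Sigma=J\times(0,D),\qquad\nu=f(t)^Nh(r)\dd t\dd r.
\]
The next definition records what we need from polar coordinates $(\ell,\vartheta)$ around $o$. A dot denotes $\partial/\partial\ell$, and $f,f',f''$ are evaluated at $\alpha$.

\begin{defi}[Polar domain]\label{de:polar}
Let $S\subseteq(0,\infty)\times\R$ be a Borel set, and let $E=(\alpha,\beta)$ be a smooth map, defined near $S$, that sends $S$ bijectively onto $U\subseteq\Sigma$. We call $U$ a \emph{polar domain} if for each $(L,\vartheta)\in S$ the ray $(0,L]\times\{\vartheta\}$ lies in $S$, and along this ray:
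\begin{enumerate}
\item $E$ extends smoothly to $\ell=0$ with value $o$, and solves the geodesic equations
\[
\dot\alpha^2+\eps f^2\dot\beta^2=1,\qquad f^2\dot\beta=\mathrm{const}>0,\qquad\ddot\alpha=\eps ff'\dot\beta^2;
\]
\item the Jacobian $j=f\,|\det \mathrm DE|$ is positive and solves $\partial_\ell^2 j=(f''/f)\,j$.
\end{enumerate}
We then regard $\ell$ as a function on $U$, and define $T_s(E(\ell,\vartheta))=E(s\ell,\vartheta)$ for $s\in[0,1]$.
\end{defi}

As $E$ is a local diffeomorphism near $S$, the set $U$ and the maps $\ell$ and $T_s$ are Borel. As $\dot\beta>0$, the map $T_s$ does not increase the coordinate $r$.

\begin{prop}[Contraction in the strip]\label{pr:model}
On a polar domain $U$ we have $\ell<\pi_k$, and $(T_s)_\sharp\big(w_s(\ell)\,\nu|_U\big)\le\nu$ for all $s\in(0,1]$.
\end{prop}

\begin{proof}
In the coordinates $(\ell,\vartheta)$ the measure $\nu$ has density $g=u^{N-1}j$, where $u=f(\alpha)\,\sn_\eta(\beta)>0$. The coefficient of $\sn_\eta'(\beta)$ in $\ddot u$ is $2f'\dot\alpha\dot\beta+f\ddot\beta=\partial_\ell(f^2\dot\beta)/f=0$. Hence (i) and \eqref{eq:f} give
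\[
\frac{\ddot u}{u}=\frac{f''}{f}\,\dot\alpha^2+\big(\eps(f')^2-\eta\big)\dot\beta^2\le-k\dot\alpha^2-\kappa f^2\dot\beta^2=-k.
\]
By (ii) and \eqref{eq:f}, also $\partial_\ell^2j\le-kj$. Lemma \ref{le:sturm}, applied to $u$ and to $j$, yields $\ell<\pi_k$ and $w_s(\ell)\,g(\ell,\vartheta)\le s\,g(s\ell,\vartheta)$. So for Borel $\varphi\ge0$,
\[
\int_U(\varphi\circ T_s)\,w_s(\ell)\dd\nu\le\int_S\varphi(E(s\ell,\vartheta))\,g(s\ell,\vartheta)\,s\dd\ell\dd\vartheta\le\int_S(\varphi\circ E)\,g\dd\ell\dd\vartheta=\int_U\varphi\dd\nu.\qedhere
\]
\end{proof}

In Lorentzian signature the polar coordinates are global and explicit.

\begin{lem}[Lorentzian polar coordinates]\label{le:polar}
Let $\eps=-1$ and $\bar y=(\bar t,\bar x)$. Then
\[
U=\Big\{(t,r)\in\Sigma:\ r<\int_{\bar t}^t\frac1f\Big\}
\]
is a polar domain, and $\uptau(\bar y,(t,x))\le\ell(t,|x|)$ whenever $(t,|x|)\in U$. If $(t,|x|)\in\Sigma\setminus U$, then $(t,x)\notin I^+(\bar y)$.
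\end{lem}

\begin{proof}
For $c>0$ and $t\in J$ with $t>\bar t$, put
\[
z=\sqrt{f^2+c^2},\qquad r(t,c)=\int_{\bar t}^t\frac{c}{fz},\qquad\ell=\int_{\bar t}^t\frac fz.
\]
We have $\partial_cr=\int_{\bar t}^tfz^{-3}>0$, and $r(t,c)$ runs from $0$ to $\int_{\bar t}^t1/f$ as $c$ runs through $(0,\infty)$. So $(t,c)$ are smooth coordinates on $U$. Since $\partial_t\ell=f/z>0$, so are $(\ell,c)$. Let $E$ be the inverse of this last chart.

For fixed $c$ the curve $E(\cdot,c)$ starts at $o$ and satisfies $\dot\alpha=z/f$, $\dot\beta=c/f^2$ and $\dot z=f'$. This gives (i), and the condition on rays holds because $\beta$ increases. Moreover,
\[
j=z\,\partial_cr=z\int_0^\ell z^{-2}\dd\ell',\qquad\text{so}\qquad\frac{\partial_\ell^2j}{j}=\frac{\ddot z}{z}=\frac{f''}{f}.
\]
This is (ii).

Now take a causal curve in $Y$ from $\bar y$ to $(t,x)$, $t\in J$, with first component $a$ and fiber speed $v$. Then $|x|\le\int v\le\int_{\bar t}^t1/f$, and the second inequality is strict for timelike curves. This proves the last assertion. Next let $|x|=r(t,c)$. By the Cauchy--Schwarz inequality,
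\[
\sqrt{(a')^2-f^2v^2}+\frac cf\cdot fv\le\frac zf\,a',
\]
with $f$ and $z$ evaluated at $a$. Hence the length of the curve is at most $\int_{\bar t}^tz/f-c\,r(t,c)=\ell$.
\end{proof}

\section{From the fiber to the generalized cone}\label{sec:lift}

\begin{thm}[From $X$ to $\mI\times_f^NX$]\label{th:lor}
Let $N>1$ and let $X$ satisfy $\MCP(\eta(N-1),N)$. If $f''-\kappa f\le0$ and $-(f')^2+\kappa f^2\le\eta$, then $\mI\times_f^NX$ satisfies $\TMCP(-\kappa N,N+1)$. In particular, this holds for every $\CD(\eta(N-1),N)$-space $X$.
\end{thm}

We first show that every contraction estimate in the strip lifts to the cone. Neither the signature nor any regularity of the contraction matters here.

\begin{prop}[Lifting]\label{pr:lift}
Let $\Pi$ be as in Lemma \ref{le:plan}. Let $U\subseteq\Sigma$, $T=(a,b)\colon U\to\Sigma$ and $w\colon U\to[0,\infty)$ be Borel, with
\[
b(t,r)\le r\qquad\text{and}\qquad T_\sharp(w\,\nu|_U)\le\nu.
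\]
Let $P$ be the restriction of $\lambda\otimes\Pi$ to $\{(t,\gamma):(t,r)\in U\}$, and put
\[
\widehat T(t,\gamma)=\big(a(t,r),\,\gamma_{b(t,r)/r}\big).
\]
Then $\widehat T_\sharp\big(w(t,r)\,P\big)\le\n$.
\end{prop}

\begin{proof}
\textbf{1.} We claim that every Borel function $\psi\colon X\times(0,D)\to[0,\infty]$ satisfies
\begin{equation}\label{eq:avg}
\int\!\!\int_0^r\psi(\gamma_{\xi/r},r)\,h(\xi)\dd\xi\dd\Pi(\gamma)\le\int_X\int_0^D\psi(x,r)\,h(r)\dd r\dd\m(x).
\end{equation}
Fix $\theta\in(0,1)$. Since $|\gamma_\theta|=\theta r$, testing \eqref{eq:mcp} with the integrand on the right below gives
\[
\int\psi(\gamma_\theta,r)\,h(\theta r)\,r\dd\Pi(\gamma)\le\int_{\{0<|x|<\theta D\}}\psi\Big(x,\frac{|x|}\theta\Big)\,h\Big(\frac{|x|}\theta\Big)\,\frac{|x|}{\theta^2}\dd\m(x).
\]
Integrate over $\theta\in(0,1)$ and use Tonelli's theorem. The substitutions $\xi=\theta r$ on the left and $r=|x|/\theta$ on the right yield \eqref{eq:avg}.
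\smallskip

\textbf{2.} Let $0\le\varphi\in C_c(J\times X)$, let $\delta>0$, and put $\chi_\delta=\delta^{-1}1_{(0,\delta)}$. We apply \eqref{eq:avg} to
\[
\psi(x,r)=\int_{\{t:\,(t,r)\in U\}}\varphi(a,x)\,\frac{\chi_\delta(b-|x|)}{h(b)}\,w\dd\lambda(t),
\]
where $a,b,w$ are evaluated at $(t,r)$. For each fixed $x$, the hypothesis on $T$ gives
\begin{align*}
\int_0^D\psi(x,r)\,h(r)\dd r&=\int_U\varphi(a,x)\,\frac{\chi_\delta(b-|x|)}{h(b)}\,w\dd\nu\\
&\le\int_J\int_0^D\varphi(t,x)\,\chi_\delta(r-|x|)\dd r\dd\lambda(t)\le\int_J\varphi(t,x)\dd\lambda(t).
\end{align*}
So the right side of \eqref{eq:avg} is at most $\int\varphi\dd\n$. Since $|\gamma_{\xi/r}|=\xi$ and $b\le r$, the left side equals
\[
\int\bigg[\frac1\delta\int_{\max\{b-\delta,0\}}^b\varphi(a,\gamma_{\xi/r})\,\frac{h(\xi)}{h(b)}\dd\xi\bigg]\,w\dd P.
\]
By continuity in $\xi$, the bracket tends to $\varphi(\widehat T(t,\gamma))$ as $\delta\to0$. Fatou's lemma gives $\int(\varphi\circ\widehat T)\,w\dd P\le\int\varphi\dd\n$, as required.
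\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lor}]
The hypotheses are invariant under $t\mapsto-t$, so one time orientation suffices. Fix $\bar y=(\bar t,\bar x)\in Y$.
\smallskip

\textbf{1.} We construct a measurable family of curves $\Gamma\in\TGeo(Y)$ starting at $\bar y$, indexed by a space with a measure $P$, such that $\ell=\uptau(\bar y,\Gamma_1)<\pi_k$ and
\begin{equation}\label{eq:cone}
(\Gamma_1)_\sharp P=\n|_{I^+(\bar y)},\qquad(\Gamma_s)_\sharp\big(w_s(\ell)\,P\big)\le\n\quad\text{for all }s\in(0,1].
\end{equation}

Suppose first that $\bar y$ is a tip or that $X$ is a point. Let $P$ be the restriction of $\n$ to $\{t\in J,\ t>\bar t\}$, and let $\Gamma_s(t,x)=(\bar t+s\ell,x)$ with $\ell=t-\bar t$. These curves are maximal, as no causal curve is longer than its increment in $t$. Lemma \ref{le:sturm} for $v=f(\bar t+\cdot)$ gives $\ell<\pi_k$ and $w_s(\ell)f(\bar t+\ell)^N\le s\,f(\bar t+s\ell)^N$. Now \eqref{eq:cone} follows by the change of variable $\ell\mapsto s\ell$.

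In all other cases take $U$ from Lemma \ref{le:polar}, and define $P$ and $\Gamma_s=\widehat{T_s}$ as in Proposition \ref{pr:lift}. The curve $\xi\mapsto\gamma_{\xi/r}$ has unit speed. By Definition \ref{de:polar}(i), $s\mapsto\Gamma_s(t,\gamma)$ is therefore a timelike curve of constant speed $\ell(t,r)$ from $\bar y$ to $(t,\gamma_1)$. By Lemma \ref{le:polar} it is maximal.

The measure $(\Gamma_1)_\sharp P$ is the restriction of $\n$ to $\{(t,|x|)\in U\}$. This equals $\n|_{I^+(\bar y)}$ by the last assertion of Lemma \ref{le:polar}, because $\n$ is concentrated on $\{(t,|x|)\in\Sigma\}$. The bound $\ell<\pi_k$ and the inequality in \eqref{eq:cone} follow from Propositions \ref{pr:model} and \ref{pr:lift}.
\smallskip

\textbf{2.} Let $\mu_1=\rho_1\n$ be a probability measure concentrated on $I^+(\bar y)$. Put $Q=\rho_1(\Gamma_1)P$ and $\bpi=\Gamma_\sharp Q$, so that $\bpi$ joins $\delta_{\bar y}$ to $\mu_1$. Inequality \eqref{eq:tmcp} is trivial for $s=0$, so let $s>0$. Since $w_s(\ell)>0$, \eqref{eq:cone} shows that $(\Gamma_s)_\sharp Q=\rho_s\n$ is absolutely continuous.

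Let $N'\ge N+1$, $q=1/N'$ and $H=\int\rho_s^{1-q}\dd\n$. Then
\[
\int\rho_s(\Gamma_s)^{-q}\dd Q=H,\qquad\int\frac{w_s(\ell)}{\rho_1(\Gamma_1)}\,\rho_s(\Gamma_s)^{1-q}\dd Q\le H,
\]
the latter by \eqref{eq:cone}. We apply H\"older's inequality to the two integrands, raised to the powers $1-q$ and $q$. The factors $\rho_s(\Gamma_s)$ cancel, and we obtain
\[
H\ge\int\Big(\frac{w_s(\ell)}{\rho_1(\Gamma_1)}\Big)^{q}\dd Q\overset{\eqref{eq:mono}}{\ge}\int\tau_{kN,N'}^{(s)}(\uptau(\bar y,\cdot))\,\rho_1^{-q}\dd\mu_1.
\]
As $k=-\kappa$, this is \eqref{eq:tmcp} for $\TMCP(-\kappa N,N+1)$.
\end{proof}

In Riemannian signature only Lemma \ref{le:polar} has to be replaced.

\begin{thm}[From $X$ to $\pI\times_f^NX$]\label{th:riem}
Let $N>1$ and let $X$ satisfy $\MCP(\eta(N-1),N)$. Let $I$ be closed and $f^{-1}(\{0\})=\partial I$. If $f''+\kappa f\le0$ and $(f')^2+\kappa f^2\le\eta$, then $\pI\times_f^NX$ satisfies $\MCP(\kappa N,N+1)$.
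\end{thm}

\begin{proof}
Fix $\bar y=(\bar t,\bar x)$. It suffices to find geodesics $\Gamma\in\Geo(Y)$ from $\bar y$, of length $\ell<\pi_k$, that satisfy \eqref{eq:cone} with $Y$ in place of $I^+(\bar y)$. Indeed, $\Pi_A=\Gamma_\sharp(1_A(\Gamma_1)P)$ then has the required properties. If $\bar y$ is a tip or $X$ is a point, we use vertical curves as before, with $\ell=|t-\bar t|$. Otherwise let $M$ be the surface $J\times\R$ with the metric $\mathrm dt^2+f^2\mathrm dr^2$.
\smallskip

\textbf{1.} \emph{Each $(t_1,r_1)\in\Sigma$ is joined to $o$ by a geodesic of $M$ that is a shortest path in $\pI\times_f\R$.} Truncating the second coordinate to $[0,r_1]$ does not increase length. So we may work in the proper length space $\pI\times_f[0,r_1]$, where a shortest path exists. We must show that it avoids the tips.

Suppose it meets one, say at $t=0=\min I$. Since $f'(0)^2\le\eta$ and $r_1<D$, there is $C>f'(0)$ with $Cr_1<\pi$. For small $\delta>0$ we have $f(t)\le Ct$ on $[0,\delta]$, and the path has a subarc through the tip with both ends on $\{t=\delta\}$. This subarc has length at least $2\delta$. But on $\{t\le\delta\}$ the metric is at most $\mathrm dt^2+C^2t^2\mathrm dr^2$, the metric of a flat sector of angle $Cr_1<\pi$. In that sector the two ends are joined by a chord shorter than $2\delta$, a contradiction.
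\smallskip

\textbf{2.} For $\vartheta\in(0,\pi)$ let $E(\cdot,\vartheta)$ be the unit speed geodesic of $M$ that leaves $o$ at angle $\vartheta$ to $\partial_t$, towards $r>0$. Let $S_0$ be the Borel set of all $(\ell,\vartheta)$ such that this geodesic is defined and minimizing on $[0,\ell]$ and $E(\ell,\vartheta)\in\Sigma$. By Step 1, $E(S_0)=\Sigma$. Let $S$ consist of those $(\ell,\vartheta)$ with $(q\ell,\vartheta)\in S_0$ for some rational $q>1$. Then $S_0\setminus S$ has at most one point on each ray, so $U=E(S)$ has full measure in $\Sigma$.

A geodesic does not minimize beyond a conjugate point, nor beyond a point where it meets another minimizer from $o$. These two facts do not require completeness. Hence $E$ is injective on $S$ and $j>0$ there. Conditions (i) and (ii) of Definition \ref{de:polar} are the geodesic and Jacobi equations of $M$, whose Gauss curvature is $-f''/f$. So $U$ is a polar domain.

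The map $(t,x)\mapsto(t,|x|)$ from $Y$ to $\pI\times_f\R$ does not increase length. By Step 1, the curves $\Gamma_s=\widehat{T_s}$ are therefore minimizing in $Y$. Propositions \ref{pr:model} and \ref{pr:lift} finish the proof.
\end{proof}

\begin{rem}[The boundary condition]
The assumptions on $I$ and $f^{-1}(\{0\})$ are not displayed in \cite[Thm.~5.6]{CKS25}, but they enter its proof through \cite[Sec.~3.2 and Thm.~4.2]{CKS25}. Some such condition is necessary. For $I=[1,\infty)$, $f(t)=t$ and $X=\mathbb S^N$, the cone is the complement of an open ball in $\R^{N+1}$. At a boundary point, the ratio of the volume of a ball to the Euclidean one tends to $1/2$ for small radii and to $1$ for large radii. This violates the Bishop--Gromov inequality implied by $\MCP(0,N+1)$. Theorem \ref{th:lor} needs no such condition.
\end{rem}

\section{Applications}\label{sec:app}

The weaker hypothesis admits fibers that are not covered by \cite{CKS25}. For instance, the Heisenberg group $\mathbb H_n$, with the Carnot--Carath\'eodory distance and Lebesgue measure, satisfies $\MCP(0,2n+3)$ but no condition $\CD(K,N)$ \cite{Jui09}. Theorem \ref{th:lor} with $\eta=0$ and $\kappa\in\{0,1\}$ gives the following.

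\begin{cor}
Let $N=2n+3$. The product ${}^-\R\times\mathbb H_n$ satisfies $\TMCP(0,N+1)$, and the cone ${}^-\R\times_{\exp}^N\mathbb H_n$ satisfies $\TMCP(-N,N+1)$.
\end{cor}

Taking $\kappa=\eta=1$ in both theorems, we obtain a statement that applies, for example, to the branching $\MCP(2,3)$-space of Ketterer and Rajala \cite{KR15}.

\begin{cor}
Let $X$ satisfy $\MCP(N-1,N)$ with $N>1$. The suspension ${}^+[0,\pi]\times_{\sin}^NX$ satisfies $\MCP(N,N+1)$, and the de Sitter cone ${}^-\R\times_{\cosh}^NX$ satisfies $\TMCP(-N,N+1)$.
\end{cor}

\end{document}
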